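\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{combelow}

\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The obstruction for log symplectic structures]{A short proof of the cohomological obstruction for log symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\u{a}rcu\cb{t} and Osorno Torres showed that a compact log symplectic manifold of dimension $2n$ has a degree two
cohomology class with nonzero $(n-1)$-st power. We obtain such a class directly from the singular symplectic form
$\omega$. If $\phi$ cubes the coordinate normal to the singular locus, then $3\omega-\phi^*\omega$ has no pole, and
its $(n-1)$-st power cannot be exact because $\omega$ has infinite volume.
\end{abstract}

\maketitle

Let $M$ be a manifold of dimension $2n$, without boundary and not necessarily orientable. A Poisson bivector $\pi$
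on $M$ is \emph{log symplectic} if the section $\pi^n$ of $\bigwedge^{2n}TM$ vanishes transversally. Its zero set
$Z$, the \emph{singular locus}, is then a hypersurface, and $\omega:=\pi^{-1}$ is a symplectic form on
$M\setminus Z$.

These structures go back to \cite{NT,Goto,Radko}, and their general theory was developed in \cite{GMP}. The first
topological obstructions to their existence were found by M\u{a}rcu\cb{t} and Osorno Torres \cite{MO} and by
Cavalcanti \cite{Cav}. The proof in \cite{MO} uses that $Z$ is a Poisson submanifold, shows that $\omega$ induces a
cosymplectic structure on $Z$, and removes the pole of $\omega$ by subtracting a cut-off extension of its residue.
For non-orientable $M$, the construction is repeated equivariantly on a double cover. One can avoid the cover by
viewing $\omega$ as a nondegenerate b-form and applying the Mazzeo--Melrose splitting, as in
\cite[Section 2]{MO2}. That route also passes through the residue and the cosymplectic structure.

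Our purpose is to show that no geometric structure on $Z$ is needed. The substitution $t\mapsto t^3$ fixes the
hypersurface $t=0$ and multiplies $dt/t$ by $3$, so the pole cancels in a linear combination of $\omega$ and its
pullback. This combination is automatically closed, and since $t^3$ is odd, orientability plays no role. Stokes'
theorem then applies much as it does for a symplectic manifold. Thus we never have to show that the residue is
globally defined or closed, or to extend it, and we use neither b-geometry nor coverings.

Two ingredients are borrowed. The local expression \eqref{eq:omega} below is well known and is also the starting
point of \cite{MO}. We derive it from Saito's description of logarithmic forms \cite{Saito}, which is standard in
holomorphic Poisson geometry (see \cite[Section 5]{Pym}). The idea of separating $dt/t$ from regular forms by its
eigenvalue under a power map comes from weight arguments in algebraic geometry; we have not seen it applied to this
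problem.

Here is the statement to be proved.

\begin{theorem*}[M\u{a}rcu\cb{t}--Osorno Torres \cite{MO}]
If a compact manifold $M$ of dimension $2n$ admits a log symplectic structure, then $c^{n-1}\neq 0$ for some
$c\in H^2(M;\R)$.
\end{theorem*}

\begin{proof}
The case $n=1$ is trivial, and if $Z=\emptyset$ then $c=[\omega]$ works because $\int_M\omega^n\neq0$. Otherwise,
identify a neighborhood of $Z$ with its normal line bundle and fix a metric on this bundle. Locally over $Z$, this
gives a fiber coordinate $t\in\R$, unique up to sign. We call a tensor defined off $Z$ \emph{smooth} if it extends
smoothly across $Z$.

By transversality, $\pi^n/t$ is smooth and nowhere zero. In a symplectic basis one sees that
$\iota_{\pi^n}\omega^n=\pm(n!)^2$ and $\iota_{\pi^{n-1}}\omega^n=\pm n!(n-1)!\,\omega$. By the first identity,
$t\omega^n$ is smooth and nowhere zero. By the second, $t\omega$ is smooth, and hence so is
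$d(t\omega)=dt\wedge\omega$. Therefore
\begin{equation}\label{eq:omega}
\omega=\frac{dt}{t}\wedge\alpha_t+\beta_t,
\end{equation}
where $\alpha_t:=\iota_{\partial_t}(t\omega)$ and $\beta_t:=\iota_{\partial_t}(dt\wedge\omega)$ are smooth and
contain no $dt$.

Choose a smooth odd function $h:\R\to\R$, vanishing only at $0$, with $h(t)=t^3$ for $|t|\leq1$ and $h(t)=t$ for
$|t|\geq2$. Since $h$ is odd, the formula $(z,t)\mapsto(z,h(t))$ does not depend on the choice of sign for $t$.
Extended by the identity, it defines a smooth map $\phi:M\to M$ that preserves $M\setminus Z$. The form
\[
\sigma:=\tfrac12\,(3\omega-\phi^*\omega)
\]
is closed on $M\setminus Z$, and for $0<|t|\leq1$ it equals
\begin{equation}\label{eq:sigma}
\sigma=\frac32\,dt\wedge\frac{\alpha_t-\alpha_{t^3}}{t}+\frac{3\beta_t-\beta_{t^3}}{2}.
\end{equation}
This is smooth, because $\alpha_t-\alpha_{t^3}$ vanishes at $t=0$. So $\sigma$ is a closed 2-form on all of $M$,
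and we take $c:=[\sigma]$.

Orient the compact shell $A_\eps:=\{\eps\leq|t|\leq1\}$ by $\omega^n$. Its volume tends to infinity as $\eps\to0$,
since $t\omega^n$ is nowhere zero and $\int_0^1dt/t$ diverges. By \eqref{eq:omega} and \eqref{eq:sigma}, at the
points of $Z$ we have
\[
t\omega\wedge\sigma^{n-1}=dt\wedge\alpha_0\wedge\beta_0^{n-1}=\tfrac1n\,t\omega^n .
\]
Hence $\omega\wedge\sigma^{n-1}-\frac1n\omega^n$ is smooth, and so
$\int_{A_\eps}\omega\wedge\sigma^{n-1}\to\infty$. If we had $\sigma^{n-1}=d\eta$ on $M$, Stokes' theorem would give
\[
\int_{A_\eps}\omega\wedge\sigma^{n-1}=\int_{\partial A_\eps}\omega\wedge\eta .
\]
But the right-hand side stays bounded as $\eps\to0$, because $Z$ is compact and $\omega$ restricts to the smooth
family $\beta_t$ on the level sets of $t$. Thus $c^{n-1}\neq0$.
\end{proof}

\begin{remark*}
The conclusion is known to hold for noncompact $M$ as well, provided that $Z$ has a compact component (see
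\cite{MO} and \cite[Theorem 4.1]{Cav}). The proof above covers this case. Choose the tubular neighborhood thin
enough that $\{|t|\leq2\}$ is closed in $M$, and form the shells $A_\eps$ over the compact component only.
\end{remark*}

\end{document}
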